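\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bx}{\bar x}

\title{Optimal Approximation for Constrained Correlation Clustering\\ beyond Unit Weights via Ball Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao and Xu recently gave a randomized $(2+\varepsilon)$-approximation for unweighted correlation clustering with must-links and cannot-links. They asked whether this guarantee extends to disagreement weights in $\{1,c\}$ for fixed $c>1$. We show that it does for every $c\le2$. More generally, positive pairs may have any weights in $[1,2]$, and negative pairs any weights between one and a fixed constant. When the positive pairs have unit weight, we obtain the same guarantee for \emph{arbitrary} negative weights of at least one, so that every cannot-link may be softened to a penalty of its own. Both algorithms are deterministic, and the factor two is optimal under the Unique Games Conjecture. The case of positive weights exceeding two remains open.

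The new operation is \emph{Exchange}, which enlarges a feasible cluster by adding a metric ball and expelling the vertices far from its center. We also give a sampler for the bounded sub-cluster LP whose error is proportional to the LP value. It requires neither preclustering nor the removal of must-links.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of weighted constrained correlation clustering is a tuple $I=(V,E^+,E^-,w,M,H)$. Every pair of the $n$ vertices is either positive (in $E^+$) or negative (in $E^-$), and has a rational weight $w_{uv}\ge1$. A partition of $V$ is \emph{feasible} if it separates no must-link in $M$ and separates every cannot-link in $H$. Its cost is the total weight of the positive pairs that it separates and the negative pairs that it keeps together. We assume that a feasible partition exists, and write $\OPT(I)$ for the least cost of one. With unit weights and no constraints, this is the problem of Bansal, Blum, and Chawla~\cite{bbc}.

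For unit weights, van Zuylen and Williamson~\cite{vzw} obtained ratio $3$, and Azizeddin et al.~\cite{akv} a ratio below $16/7$. Cao and Xu~\cite[Theorem~1.1]{cx} reached expected ratio $2+\varepsilon$ in time $(n/\varepsilon)^{O(\varepsilon^{-2})}$. Their analysis cancels the cost of one pair against the saving on another, which requires equal weights. They left open whether the guarantee holds for weights in $\{1,c\}$ with $c>1$ fixed, and noted that it does for $c\le2$ if there are no hard constraints~\cite[Section~8]{cx}. We prove it throughout this range with both kinds of constraints. All running times omit a factor polynomial in the encoding length.

\begin{theorem}\label{thm:bounded}
Fix $0<\varepsilon\le1$ and $K\ge1$. On instances with positive weights in $[1,2]$ and negative weights in $[1,K]$, a feasible partition of cost at most $(2+\varepsilon)\OPT(I)$ can be computed deterministically in time $n^{O(K\varepsilon^{-2})}$.
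\end{theorem}

For weights in $\{1,c\}$, running the algorithm of~\cite{cx} with the weights ignored gives $2c+\varepsilon$. The algorithm of Jafarov et al.~\cite{jkmm} gives $3+2\ln c$ when there are no must-links. At $c=2$, both ratios exceed four.

A cannot-link is a negative pair of infinite weight. Our second theorem allows every weight between one and infinity on the negative pairs, in any combination.

\begin{theorem}\label{thm:penalty}
Fix $0<\varepsilon\le1$. On instances with unit positive weights and arbitrary negative weights of at least one, a feasible partition of cost at most $(2+\varepsilon)\OPT(I)$ can be computed deterministically in time $n^{O(\varepsilon^{-2})}$.
\end{theorem}

Thus, if the heavy pairs are negative, the question of Cao and Xu has an affirmative answer for every $c$, even one that is part of the input. Without must-links, Theorem~\ref{thm:penalty} concerns the case $\alpha=1$ of correlation clustering with asymmetric classification errors, for which Jafarov et al.~\cite{jkmm} gave ratio $3$.

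Each theorem contains the unweighted problem. That problem is NP-hard to approximate within $2-\varepsilon$ under the Unique Games Conjecture~\cite{adriaens,akv,cx}, so both factors are optimal under this assumption.

\paragraph{Our techniques.}
We retain the rounding scheme of~\cite{cx}: candidate sets drawn from an LP solution divide the vertices into blocks, and each block is then split into feasible clusters. Both stages need new arguments.

In the second stage, Cao and Xu use Repulsion, which pays for the short positive pairs it cuts with the long pairs it cuts. Exchange pays with the long pairs that stay \emph{inside} a cluster. This leaves a constant amount of slack near distance $1/2$, where the analysis of Repulsion has none. We spend the slack on unequal weights in Theorem~\ref{thm:bounded}, and on a random bound for the cluster diameter in Theorem~\ref{thm:penalty}.

In the first stage, the analysis in~\cite{cx} controls negative pairs through a signed sum of errors, which is not enough when their weights differ. We bound the errors pair by pair. Dividing each squared covariance by a variance lets us charge it to the LP value directly.

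\paragraph{Related work.}
The bounded sub-cluster LP is due to Cao et al.~\cite{clusterlp}. Decorrelation by conditioning goes back to Barak et al.~\cite{brs} and Raghavendra and Tan~\cite{rt}; our sampler mixes their step with the positive conditioning of~\cite{cx}. Forming blocks by repeated sampling follows Kleinberg and Tardos~\cite{kt} and~\cite{clusterlp}.

Exchange is modeled on the repeated removal of a maximum clique, analyzed by Dessmark et al.~\cite{dessmark}. We use the LP metric to replace the maximum clique by a local optimum that can be found efficiently. A different greedy choice in an LP metric appears in~\cite{cgs}.

Puleo and Milenkovic~\cite{pm} gave a constant factor for unbounded negative weights. Without hard constraints, Fan et al.~\cite{fll} obtained $2+\varepsilon$ for pseudometric weights, and Garc\'ia-Soriano and Schohn~\cite{gs} extended their separation procedure for the cluster LP to bounded weights. These two results rely on solving the cluster LP almost optimally, which the hardness result rules out once cannot-links are present~\cite{akv,cx}.

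\section{Overview of techniques and main ideas}\label{sec:overview}

\subsection{Blocks and budgets}

A \emph{unit} is a connected component of $(V,M)$, and a \emph{block} is a union of units. A \emph{feasible metric} is a pseudometric $x$ on $V$ with values in $[0,1]$ that is zero on $M$ and one on $H$. The vertices of a unit have the same distances to all vertices. Put $\bx_{uv}=1-x_{uv}$ and
\[
 L(x)=\sum_{uv\in E^+}w_{uv}x_{uv}+\sum_{uv\in E^-}w_{uv}\bx_{uv}.
\]
We drop the subscript $uv$ when discussing a single pair, and write $a_+=\max\{a,0\}$.

Ideally, the first stage puts a pair in a common block with probability $(1-x)/(1+x)$. A positive pair of unit weight can then afford to pay
\[
 b(x)=\frac{2x^2}{1-x}\qquad(b(1)=\infty)
\]
inside its block without its expected cost exceeding $2x$. This function, capped at two, is the one used in~\cite{cx}. Given a threshold $K\ge1$, we define the \emph{budget} of a pair by
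\begin{equation}\label{eq:budget}
 \phi=\begin{cases}
 w\min\{b(x),4\},&\text{if it is positive},\\[2pt]
 w\,(7/4+2x),&\text{if it is negative and }w\le K,\\[2pt]
 2w\bx\,(3-\bx)/(1+\bx),&\text{if it is negative and }w>K.
 \end{cases}
\end{equation}
Let $\Phi(D)$ be the total budget of the pairs inside $D$. The two stages are summarized by the following propositions.

\begin{proposition}[Forming blocks]\label{prop:blocks}
Let $0<\varepsilon\le1$ and $K\ge1$, and suppose that all positive weights are at most two. In time $n^{O(K\varepsilon^{-2})}$ one can compute a feasible metric $x$ with $L(x)\le\OPT(I)$ and a partition $\mathcal D$ of $V$ into blocks such that
\[
 \sum_{\substack{uv\in E^+\\ \text{separated by }\mathcal D}}w_{uv}
 +\sum_{D\in\mathcal D}\Phi(D)\le(2+\varepsilon)L(x).
\]
\end{proposition}

\begin{proposition}[Partitioning a block]\label{prop:repair}
Suppose that either
\begin{enumerate}[(a)]
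\item positive weights lie in $[1,2]$ and negative weights lie in $[1,K]$, or
\item positive weights equal one, negative weights are at least one, and $K=200$.
\end{enumerate}
Given any feasible metric and any block $D$, one can compute in polynomial time a feasible partition of $D$ whose cost on the pairs inside $D$ is at most $\Phi(D)$.
\end{proposition}

\subsection{Where the slack comes from}

Consider a cannot-link $uu'$ and a vertex $v$ that is positive to both ends, with $x_{uv}=1/2-\sigma$ and $x_{u'v}=1/2+\sigma$ for a small $\sigma>0$. Since $b(1/2)=1$ and $b'(1/2)=6$, cutting $uv$ exceeds its budget by about $6\sigma w_{uv}$, and cutting $u'v$ leaves about $6\sigma w_{u'v}$ unused. The analysis of Repulsion sets these two amounts against each other. It therefore fails for small $\sigma$ as soon as $w_{uv}>w_{u'v}$.

Suppose instead that $v$ lies in a cluster that cannot be enlarged by adding a ball around $v$ and expelling the vertices that might conflict with it. Then every nearby outsider $u$ can be matched with a distant member $u'$. The pair $u'v$ is not cut, so its whole budget is available, to be shared between its two ends. This budget is at least one, however small $\sigma$ is.

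\paragraph{Organization.}
Section~\ref{sec:lp} proves Proposition~\ref{prop:blocks}. Section~\ref{sec:ops} analyzes Exchange and a weighted form of Repulsion. Section~\ref{sec:proofs} proves Proposition~\ref{prop:repair} and the two theorems. Section~\ref{sec:dis} discusses larger positive weights.

\section{The bounded sub-cluster LP and candidate sampling}\label{sec:lp}

\subsection{The LP and conditioning}

Fix an integer $k\ge1$ and let $r=k+3$.

\begin{definition}[Bounded sub-cluster LP~\cite{clusterlp,cx}]
There is a variable $y_{s,T}$ for each $s\in\{1,\dots,n\}$ and $T\subseteq V$ with $|T|\le r$. For each $s$, sets that meet the same units share one variable. With $x_{uv}=1-\sum_s y_{s,\{u,v\}}$, minimize $L(x)$ subject to
\begin{align}
 \sum_s y_{s,\{v\}}&=1&&(v\in V),\label{lp:cover}\\
 \sum_{Q\subseteq T}(-1)^{|Q|}y_{s,S\cup Q}&\ge0&&(S\cap T=\varnothing,\ |S|+|T|\le r),\label{lp:sa}\\
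 \sum_{v\in V}y_{s,T\cup\{v\}}&=s\,y_{s,T}&&(|T|\le r-1),\label{lp:size}\\
 y_{s,\{u,v\}}&=0&&(uv\in H).\label{lp:hard}
\end{align}
\end{definition}

A feasible partition gives a solution of the same cost, in which $y_{s,T}$ is the number of its clusters of size $s$ that contain $T$. Hence an optimal solution, found in time $n^{O(r)}$, has value $L=L(x)\le\OPT(I)$. Constraint~\eqref{lp:sa} makes $y_{s,T}$ nonnegative and nonincreasing in $T$. It also gives
\[
 y_{s,\{u,v\}}+y_{s,\{u',v\}}\le y_{s,\{v\}}+y_{s,\{u,u',v\}}\le y_{s,\{v\}}+y_{s,\{u,u'\}}.
\]
Summing over $s$ yields the triangle inequality, so $x$ is a feasible metric.

A \emph{state} of order $\ell$ consists of a size $s$ and a table $(z_T)_{|T|\le\ell}$ with $z_\varnothing=1$. Its entries depend only on the units meeting $T$, and they satisfy \eqref{lp:sa} and \eqref{lp:size} with $\ell$ in place of $r$. Write $z_v$ and $z_{uv}$ for $z_{\{v\}}$ and $z_{\{u,v\}}$. \emph{Including} $v$ and \emph{excluding} $v$ replace $z_T$ by
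\[
 \frac{z_{T\cup\{v\}}}{z_v}\qquad\text{and}\qquad\frac{z_T-z_{T\cup\{v\}}}{1-z_v},
\]
respectively. When the denominator is positive, the result is a state of the same size and of order $\ell-1$. To \emph{reveal} $v$ is to include it with probability $z_v$ and to exclude it otherwise. For a state of order at least two, put
\[
 \omega_v=z_v(1-z_v),\qquad \gamma_{uv}=z_{uv}-z_uz_v,\qquad e_{uv}=\gamma_{uv}^2/\omega_v .
\]
If $\omega_v=0$, then $\gamma_{uv}=0$, and we set $e_{uv}=0$. Integrals below are finite weighted sums.

\begin{lemma}\label{lem:states}
In time $n^{O(k)}$ one can compute a finitely supported measure $\mu$ on states of order at least two such that, for all $u,v\in V$,
\[
 \int z_v\,d\mu=1,\qquad \int z_{uv}\,d\mu=\bx_{uv},\qquad\text{and}\qquad
 \int\sum_{u,v\in V}e_{uv}\,d\mu\le\frac{8L}k.
\]
\end{lemma}
\begin{proof}
For every $s$ and $a\in V$ with $y_{s,\{a\}}>0$, let $\mu_0$ give mass $y_{s,\{a\}}/s$ to the state $z_T=y_{s,T\cup\{a\}}/y_{s,\{a\}}$, which has order $r-1$. By~\eqref{lp:size}, $\int z_T\,d\mu_0=\sum_s y_{s,T}$. Thus $\mu_0$ satisfies the two identities.

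Let $\Omega=\sum_v\omega_v$. For fixed $a$, the numbers $y_{s,\{a\}}$ form a probability distribution over $s$, under which $z_v$ has mean $\bx_{av}$. Concavity gives
\begin{equation}\label{eq:initial}
 \int s\,\Omega\,d\mu_0\le\sum_{a,v\in V}x_{av}\bx_{av}\le2L.
\end{equation}
The last step holds because every pair has weight at least one, and so contributes at least $x\bx$ to $L$.

Obtain $\mu_{j+1}$ from $\mu_j$ by applying the following random step to each state. For each $v\in V$, with probability $z_v/(2s)$, include $v$. For each $v$ with $z_v\ge1/2$, with probability $1/(4s)$, reveal $v$. These alternatives are mutually exclusive, and with the remaining probability nothing happens. Since $\sum_vz_v=s$, the alternatives of the first kind have total probability $1/2$, and those of the second kind at most $1/2$.

The step preserves the expectation of each remaining entry; for the first kind of alternative, this is~\eqref{lp:size}. Hence $\mu_0,\dots,\mu_k$ all satisfy the two identities. Moreover, the expected decrease of $\omega_u$ equals the expected squared change of $z_u$. Including $v$ changes $z_u$ by $\gamma_{uv}/z_v$, and revealing $v$ has expected squared change $e_{uv}$. The expected decrease of $\Omega$ is therefore
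\[
 \frac1{2s}\sum_{u}\sum_{v:\,z_v>0}\frac{\gamma_{uv}^2}{z_v}
 +\frac1{4s}\sum_u\sum_{v:\,z_v\ge1/2}e_{uv}
 \ \ge\ \frac1{4s}\sum_{u,v}e_{uv},
\]
because $z_v\le2\omega_v$ when $z_v<1/2$. Multiply by $s$, integrate, and sum over $j<k$. By~\eqref{eq:initial},
\[
 \sum_{j<k}\int\sum_{u,v}e_{uv}\,d\mu_j\le8L.
\]
Each $\mu_j$ has support of size $n^{O(k)}$, so we can compute them all and take the best.
\end{proof}

\subsection{Sampling error}

Fix $0<\delta\le1/4$. We turn $\mu$ into a measure $\lambda$ on blocks, which we call \emph{candidates}. A state $z$ contributes in two ways.
\begin{enumerate}[1.]
\item With total mass $\mu(z)$, it contributes the random set that contains each unit with $z_v\ge\delta$ independently with probability $z_v$. Here $v$ is any vertex of the unit.
\item Each unit with $z_v<\delta$ is a candidate by itself, with mass $\mu(z)z_v$.
\end{enumerate}
The candidates containing a given vertex have total mass one. Let $q_{uv}$ be the mass of those containing both $u$ and $v$.

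\begin{lemma}\label{lem:error}
Every pair satisfies $q_{uv}\le(1+\bx_{uv})/2$. Moreover,
\[
 \sum_{uv\in E^+}|q_{uv}-\bx_{uv}|\le8\delta L+\frac{8L}{k\delta},
 \qquad
 \sum_{uv\in E^-}\Bigl(q_{uv}-\frac{16}{15}\bx_{uv}\Bigr)_+\le\frac{40L}{k\delta}.
\]
\end{lemma}
\begin{proof}
A pair within a unit has $q=\bx=1$, so consider $u,v$ in different units. Then $q_{uv}=\int p\,d\mu$, where $p=z_uz_v$ if $z_u,z_v\ge\delta$ and $p=0$ otherwise. We prove three inequalities for a fixed state and integrate them using Lemma~\ref{lem:states}.

Let $\tau=z_u+z_v\le2$. By~\eqref{lp:sa}, $z_{uv}\ge(\tau-1)_+$, and hence
\[
 p\le\frac{\tau^2}4=\frac\tau4+\frac{\tau(\tau-1)}4\le\frac\tau4+\frac{z_{uv}}2.
\]
This proves the first claim.

Next put $d=z_u+z_v-2z_{uv}$, so that $\int d\,d\mu=2x_{uv}$. We have
\[
 \omega_v\le\omega_u+\omega_v+(z_u-z_v)^2=d+2\gamma_{uv},
 \qquad
 |\gamma_{uv}|=\sqrt{\omega_ve_{uv}}\le\delta\omega_v+\frac{e_{uv}}{4\delta}.
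\]
As $\delta\le1/4$, these imply $|\gamma_{uv}|\le2\delta d+e_{uv}/(2\delta)$. If $z_u,z_v\ge\delta$, then $|p-z_{uv}|=|\gamma_{uv}|$. Otherwise $z_uz_v\le\delta\max\{z_u,z_v\}\le\delta(z_{uv}+d)$, and so $|p-z_{uv}|=z_{uv}\le\frac43(\delta d+|\gamma_{uv}|)$. In both cases,
\[
 |p-z_{uv}|\le4\delta d+e_{uv}/\delta.
\]
Since $\sum_{uv\in E^+}x_{uv}\le L$, the bound for positive pairs follows.

Finally, suppose $p>0$, so that $p\ge\delta\omega_v$. From $(p+8\gamma_{uv})^2\ge0$ we get
\[
 15p-16z_{uv}=-p-16\gamma_{uv}\le64\gamma_{uv}^2/p\le64e_{uv}/\delta.
\]
Thus $p-\frac{16}{15}z_{uv}\le5e_{uv}/\delta$, which also holds when $p=0$. This gives the bound for negative pairs.
\end{proof}

\subsection{From candidates to blocks}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
Take $\delta=\varepsilon/200$ and $k=\lceil1000K/(\varepsilon\delta)\rceil$. Let $w^+$ be the cost of separating a pair, that is, $w$ if it is positive and $0$ otherwise. Let $\pi(q)=q/(2-q)$, which is increasing on $[0,2)$ and $2$-Lipschitz on $[0,1]$. Assign to each pair the value
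\[
 F=(1-\pi(q))\,w^++\pi(q)\,\phi .
\]

\emph{The sum of these values is at most $(2+\varepsilon)L$.}
For a positive pair with $q=\bx$, we have $F=(2xw+(1-x)\phi)/(1+x)\le2wx$. Since $|\phi-w|\le3w\le6$, a positive pair in general satisfies
\[
 F\le2wx+12|q-\bx|.
\]
For a negative pair with $w\le K$, we use $\pi(\frac{16}{15}\bx)=2\bx/(7/4+2x)$ and $\phi\le4K$ to get
\[
 F\le2w\bx+8K\Bigl(q-\frac{16}{15}\bx\Bigr)_+.
\]
For a negative pair with $w>K$, Lemma~\ref{lem:error} gives $\pi(q)\le(1+\bx)/(3-\bx)$, and hence $F\le2w\bx$. Summing with Lemma~\ref{lem:error},
\[
 \sum_{uv}F_{uv}\le2L+96\delta L+\frac{(96+320K)L}{k\delta}\le(2+\varepsilon)L.
\]

\emph{Choosing the blocks.}
Let $U$ be the nonempty union of the units not yet assigned. For a block $D\subseteq U$, put
\[
 X(D)=\sum_{u\in D,\,v\in U\setminus D}(w^+_{uv}-F_{uv})+\sum_{uv\in\binom D2}(\phi_{uv}-F_{uv}).
\]
A pair inside $U$ contributes $(2-2q)(w^+-F)+q(\phi-F)=0$ to $\int X(C\cap U)\,d\lambda(C)$. Since $X(\varnothing)=0$, the mean of $X(C\cap U)$ over the candidates meeting $U$ is zero.

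Fix an order of the units. Group these candidates by the state that contributed them, by the way it did so, and by their first unit in $U$. Some group of positive mass has nonpositive mean. Within a group, the units are selected independently, so the mean of the quadratic function $X$ can be computed exactly. Fixing the units one at a time without increasing the mean gives a nonempty block $D$ with $X(D)\le0$.

Add $D$ to $\mathcal D$ and continue with $U\setminus D$. Every pair occurs in exactly one of the inequalities $X(D)\le0$. Their sum shows that the left side in the proposition is at most $\sum_{uv}F_{uv}$.
\end{proof}

\section{Exchange and Repulsion}\label{sec:ops}

In this section, $x$ is any feasible metric, all weights are at least one, and all positive weights are at most $W$. For $0<R\le1$, an \emph{$R$-profile} is a nonincreasing function $m\colon[0,1]\to[0,1]$ that vanishes on $[R/2,1]$. The value $m(x)$ is the fraction of the cost of a cut positive pair at distance $x$ that is charged to other pairs.

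\subsection{Partitioning a block by Exchange}

Exchange with parameter $R$ processes a nonempty block $D$ as follows.
\begin{enumerate}[1.]
\item Let $P$ be any unit in $D$.
\item For $v\in P$ and $0\le\rho<R/2$, put
\[
 P(v,\rho)=\{u\in P:x_{uv}<R-\rho\}\cup\{u\in D:x_{uv}\le\rho\}.
\]
While one of these sets is larger than $P$, replace $P$ by it.
\item Output $P$ as a cluster, and continue with $D\setminus P$ if it is nonempty.
\end{enumerate}
It suffices to try radii $\rho$ that are distances from $v$, because lowering $\rho$ to the nearest such value does not shrink $P(v,\rho)$. Each replacement increases $|P|$, so the running time is polynomial. The procedure uses neither the weights nor the signs.

\begin{lemma}[Exchange bound]\label{lem:exchange}
Exchange returns a feasible partition of $D$. For every $R$-profile $m$, its cost is at most the sum, over the pairs inside $D$, of the charges
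\[
 \psi=\begin{cases}
 w\max\{1-m(x),\,2Wm(R-x)\},&\text{positive},\ x<R,\\
 w+2Wm(R-x),&\text{negative},\ x<R,\\
 w^+,&x\ge R.
 \end{cases}
\]
\end{lemma}
\begin{proof}
We claim that $P$ is always a block in which all distances are less than $R$. This holds initially. The set $P(v,\rho)$ is a block because it is defined by distances. Two of its retained vertices are at distance less than $R$ by induction. Two vertices of the ball are at distance at most $2\rho<R$. A retained vertex and a vertex of the ball are at distance less than $(R-\rho)+\rho$. This proves the claim, and feasibility follows from $R\le1$.

Now let $P$ be the set output in Step~3, and fix $v\in P$. For every $\rho\in[0,R/2)$, the inequality $|P(v,\rho)|\le|P|$ says that
\begin{equation}\label{eq:hall}
 |\{u\in D\setminus P:x_{uv}\le\rho\}|\le|\{u\in P:R-x_{uv}\le\rho\}|.
\end{equation}
List the vertices of $D\setminus P$ at distance less than $R/2$ from $v$ in order of their distances $\rho_1\le\rho_2\le\cdots$. By~\eqref{eq:hall}, at least $i$ vertices $u\in P$ satisfy $R-x_{uv}\le\rho_i$, and $v$ is not one of them. We can therefore choose distinct $u_1,u_2,\ldots\in P\setminus\{v\}$ with $R-x_{u_iv}\le\rho_i$. Since $m$ is an $R$-profile,
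\begin{equation}\label{eq:match}
 \sum_{u\in D\setminus P}m(x_{uv})\le\sum_{u\in P\setminus\{v\}}m(R-x_{uv}).
\end{equation}

For a pair between $P$ and $D\setminus P$, the cost minus the charge is at most $Wm(x)$. Indeed, it is at most $w\,m(x)$ for a positive pair and at most zero for a negative one. A pair inside $P$ has $x<R$, and its cost minus its charge is at most $-2Wm(R-x)$; for a positive pair this uses $w\ge1$. The total of cost minus charge over the pairs meeting $P$ is thus at most
\[
 W\sum_{v\in P}\Bigl(\sum_{u\in D\setminus P}m(x_{uv})-\sum_{u\in P\setminus\{v\}}m(R-x_{uv})\Bigr),
\]
which is nonpositive by~\eqref{eq:match}. Induction on $D\setminus P$ completes the proof.
\end{proof}

\subsection{Repulsion with weights}

The next procedure is the radius-one Repulsion of Cao and Xu~\cite[Section~6.1]{cx}. The proof is their argument with weighted charges.

\begin{lemma}[Repulsion bound]\label{lem:repulsion}
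Let $m$ be a $1$-profile that can be evaluated in polynomial time. One can compute in polynomial time a feasible partition of a block $D$ whose cost is at most the sum, over the pairs inside $D$, of the charges
\[
 \psi=\begin{cases}
 w\,(1-m(x)+Wm(1-x)),&\text{positive},\ x<1,\\
 w\max\{1,\,Wm(1-x)\},&\text{negative},\ x<1,\\
 w^+,&x=1.
 \end{cases}
\]
\end{lemma}
\begin{proof}
If $D$ has no pair at distance one, output it as one cluster. It is feasible, and each pair costs at most its charge.

Otherwise put $h=w^+-\psi$. Then $h=0$ if $x=1$, and $h\le W(m(x)-m(1-x))$ if $x<1$. For $u\in D$, let $A_u=\{v\in D:x_{uv}<1\}$, and let $\Delta_u$ be the sum of $h$ over the pairs between $A_u$ and $D\setminus A_u$.

The nonzero terms of $\sum_u\Delta_u$ come from paths $u,v,u'$ with $x_{uv},x_{u'v}<1$ and $x_{uu'}=1$. Such a path contributes $h_{u'v}$ to $\Delta_u$ and $h_{uv}$ to $\Delta_{u'}$. The triangle inequality gives $m(x_{uv})\le m(1-x_{u'v})$ and $m(x_{u'v})\le m(1-x_{uv})$. Hence $h_{uv}+h_{u'v}\le0$, and $\sum_u\Delta_u\le0$.

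Since $\Delta_u=0$ when $A_u=D$, some $u$ has $A_u\ne D$ and $\Delta_u\le0$. Recurse on the blocks $A_u$ and $D\setminus A_u$. The pairs between them cost at most their total charge, and the lemma follows by induction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

It remains to choose profiles whose charges are, on average, at most the budgets~\eqref{eq:budget}. For $0\le a\le1/2$, put
\[
 g(a)=1-b(a)=\frac{(1-2a)(1+a)}{1-a}.
\]
This function decreases from $1$ to $0$.

\subsection{Positive weights between one and two}

\begin{proof}[Proof of Proposition~\ref{prop:repair}(a)]
Let $W=2$. Define two $1$-profiles by
\[
 m_1=\max\{1/4,\,2g-1\},\qquad m_2=\min\{1,\,(2g-1/4)_+\}\qquad\text{on }[0,1/2).
\]
Considering $g\le5/8$ and $g\ge5/8$ separately shows that $m_1+m_2\ge2g$. Apply Lemma~\ref{lem:exchange} with $R=1$ and $m_1$, apply Lemma~\ref{lem:repulsion} with $m_2$, and return the cheaper partition. It suffices to show that the average $\bar\psi$ of the two charges is at most $\phi$ for every pair.

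\emph{Pairs with $x\le1/2$ or $x=1$.}
A negative pair has $\bar\psi\le w\le\phi$. A positive pair with $x\in\{1/2,1\}$ has $\bar\psi=w\le\phi$. A positive pair with $x<1/2$ has
\[
 \bar\psi=w\Bigl(1-\frac{m_1(x)+m_2(x)}2\Bigr)\le w(1-g(x))=w\,b(x)=\phi.
\]

\emph{Pairs with $x=1-a$ and $0<a<1/2$.}
Evaluate $g,m_1,m_2$ at $a$. Using $g\le1-2a^2$, a negative pair has
\[
 \frac{\bar\psi}w\le\frac{(1+4m_1)+2}2=\max\Bigl\{2,\,4g-\frac12\Bigr\}
 \le\max\Bigl\{2,\,\frac72-8a^2\Bigr\}\le\frac{15}4-2a=\frac74+2x.
\]
A positive pair has
\[
 \frac{\bar\psi}w=\frac{4m_1+(1+2m_2)}2=\max\Bigl\{1,\ 2g+\frac34,\ 4g-\frac12\Bigr\}<4.
\]
We compare the three terms with $b(1-a)=2(1-a)^2/a$, which exceeds one. Since $a(a-1/2)^2\ge0$, we have $a^3\ge a^2-a/4$. Therefore
\begin{align*}
 4a(1-a)\bigl(b(1-a)-2g-\tfrac34\bigr)&=8-35a+35a^2+8a^3\ge8-37a+43a^2,\\
 2a(1-a)\bigl(b(1-a)-4g+\tfrac12\bigr)&=4-19a+19a^2+12a^3\ge4-22a+31a^2.
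\end{align*}
The two quadratics have discriminants $-7$ and $-12$, so both are positive.
\end{proof}

\subsection{Arbitrary negative weights}

Lemma~\ref{lem:error} controls the sampling error only in aggregate. An individual negative pair of very large weight may share a block with constant probability although $\bx$ is tiny. As in threshold rounding for prize-collecting problems, we choose $R$ at random, so that such a pair survives Exchange with probability $O(\bx)$.

\begin{proof}[Proof of Proposition~\ref{prop:repair}(b)]
Let $W=1$. For $\theta$ uniform in $[0,1]$, put
\[
 \eta=\frac{2\theta}{11-2\theta},\qquad R=1-\eta\in[7/9,1],\qquad \xi=\frac{4\theta}{11}-\eta .
\]
For $t\ge0$,
\begin{equation}\label{eq:eta}
 \Prob[\eta<t]=\min\Bigl\{1,\frac{11t}{2(1+t)}\Bigr\}.
\end{equation}
By convexity, $2/(11-2\theta)\le2/11+4\theta/99$. Hence $\xi\ge(18\theta-4\theta^2)/99\ge\theta/8$, and
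\[
 6\xi+16\xi^2\ge\frac{108\theta-24\theta^2}{99}+\frac{\theta^2}4\ge\theta.
\]
It follows that, for $\sigma\ge0$,
\begin{equation}\label{eq:xi}
 \Prob[\xi<\sigma]\le\min\{1,\ 8\sigma,\ 6\sigma+16\sigma^2\}.
\end{equation}

Apply Lemma~\ref{lem:exchange} with
\[
 m(a)=\frac12\,\ind\Bigl[a<\frac R2\Bigr]+\frac12\,\ind\Bigl[a<\frac12-\frac{4\theta}{11}\Bigr].
\]
This is an $R$-profile because $4\theta/11\ge\eta$. For $x<R$, it satisfies
\begin{equation}\label{eq:reflect}
 2m(R-x)=\ind[x>R/2]+\ind[\xi<x-1/2].
\end{equation}
We show that every pair has $\E\psi\le\phi$.

\emph{Positive pairs with $x<1/2$.}
If $x\le R/2$, then $m(R-x)=0$. Otherwise $m(x)=0$ and $2m(R-x)=1$. In both cases $\psi=1-m(x)$, so we need $\E m(x)\ge g(x)$. With $t=1-2x$,
\[
 \E m(x)=\frac12\min\Bigl\{1,\frac{11t}{2(1+t)}\Bigr\}+\frac12\min\Bigl\{1,\frac{11t}8\Bigr\},
 \qquad g(x)=\frac{t(3-t)}{1+t}.
\]
For $t\le2/9$, the expectation is at least $(\frac{11}4+\frac{11}{16})\frac t{1+t}\ge g(x)$. For $2/9\le t\le8/11$,
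\[
 16(1+t)\bigl(\E m(x)-g(x)\bigr)=8-29t+27t^2,
\]
which is positive because its discriminant is $-23$. For $t\ge8/11$, the expectation is one.

\emph{Positive pairs with $x=1/2+\sigma$ and $\sigma\ge0$.}
By~\eqref{eq:reflect}, $\E\psi\le1+\Prob[\xi<\sigma]\le2$. This settles the case $x=1$. For $x<1$, use~\eqref{eq:xi} and
\[
 b(x)=\frac{(1+2\sigma)^2}{1-2\sigma}\ge(1+2\sigma)^2(1+2\sigma+4\sigma^2)\ge1+6\sigma+16\sigma^2.
\]

\emph{Negative pairs with $w\le200$.}
Note that $R/2>1/3$. By~\eqref{eq:xi} and~\eqref{eq:reflect}, the ratio $\E\psi/w$ is at most $1$ for $x\le1/3$, at most $2$ for $1/3<x\le1/2$, and at most $2+\min\{1,8\sigma\}$ for $x=1/2+\sigma$. In each case it is at most $7/4+2x$.

\emph{Negative pairs with $w>200$.}
The charge is at most $w+2\le1.01w$, and it is zero unless $\eta<\bx$. We claim that
\[
 \frac{1+\bx}{3-\bx}\,\Prob[\eta<\bx]\le1.98\,\bx.
\]
For $\bx\le2/9$, the left side is $11\bx/(6-2\bx)\le1.98\,\bx$ by~\eqref{eq:eta}. On $[2/9,1]$ it is the convex function $(1+\bx)/(3-\bx)$, and the inequality holds at both endpoints. Since $1.01\cdot1.98<2$, we obtain $\E\psi\le\phi$.

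Thus Exchange has expected cost at most $\Phi(D)$. It uses $R$ only in comparisons with sums of two distances. With ties broken in a fixed way, $[7/9,1]$ splits into $O(n^4)$ intervals on each of which the output is constant. Trying one value from each interval and keeping the cheapest partition gives cost at most $\Phi(D)$.
\end{proof}

\subsection{Combining the two stages}

\begin{proof}[Proof of Theorems~\ref{thm:bounded} and~\ref{thm:penalty}]
Apply Proposition~\ref{prop:blocks}, with the given $K$ for Theorem~\ref{thm:bounded} and with $K=200$ for Theorem~\ref{thm:penalty}. Partition each block by the corresponding case of Proposition~\ref{prop:repair}. The result is feasible, since no must-link joins two blocks. Its cost is at most the positive weight between blocks plus $\sum_{D\in\mathcal D}\Phi(D)$, and hence at most $(2+\varepsilon)\OPT(I)$. Every step is deterministic, and the total time is $n^{O(K\varepsilon^{-2})}$.
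\end{proof}

\section{Concluding remarks}\label{sec:dis}

We have not settled the question of Cao and Xu in full. When positive pairs may have weight $c>2$, we have neither a $(2+\varepsilon)$-approximation nor a hardness result above two.

\paragraph{A limit of the metric.}
Proposition~\ref{prop:repair} holds for every feasible metric. In that generality, it becomes false if positive weights may reach $c\ge4$. Take two sets of $N$ vertices and make all pairs positive. Pairs within a set have weight $1$ and distance $5/8$. Pairs between the sets have weight $c$ and distance $3/8$, except that each is independently made a cannot-link, at distance one, with probability $N^{-1/2}$. This is a feasible metric.

With high probability there are $o(N^2)$ cannot-links, and by a union bound, one of them joins any two subsets of size at least $N^{2/3}$ on opposite sides. Every feasible partition then cuts all but $o(N^2)$ pairs between the sets, at cost at least $(c-o(1))N^2$. The total budget is only
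\[
 \bigl(c\,b(3/8)+b(5/8)+o(1)\bigr)N^2=\Bigl(\frac{9c}{20}+\frac{25}{12}+o(1)\Bigr)N^2,
\]
which is smaller for $c\ge4$. This metric need not arise from the bounded sub-cluster LP, so the example is not an integrality gap. It shows that, with these budgets, an extension to all $c$ must use more of the LP solution than the triangle inequality when it partitions a block.

\end{document}
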